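# Motor traffic through open tubes: phase diagram and the range of validity of mean field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular motors that walk along a filament and diffuse in a surrounding open tube of length $L$ and radius $R$ are studied in the lattice model of Klumpp and Lipowsky. The phase diagram is proved to be that of the one-dimensional asymmetric simple exclusion process whenever $L\gg R^2$, with an error bound that is uniform in the radius. In the maximal current phase, the mean field density profile and the mean field correction to the current are asymptotically exact for $R^2\ll L\ll R^6$. The exponent 6 is sharp: for $L\gg R^6$ the true correction to the current is of larger order. In longer tubes the density decays as $1/x$, with an explicit amplitude, throughout $R^2\ll x\ll R^6$. This range extends far beyond the earlier estimate of about $R^4$. The results are rigorous and hold for all positive hopping, binding and unbinding rates.

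## I. Introduction

A cytoskeletal motor alternates between directed walks along a filament and diffusion in the surrounding fluid. With mutual exclusion, its lattice description is an asymmetric simple exclusion process (ASEP) on one line, coupled to a symmetric exclusion process around it [1,2].

The open one-dimensional ASEP is well understood [3–6]. It has a low density, a high density and a maximal current phase. In the last one, mean field theory predicts a density deviation $\sim1/x$ and a current correction $\sim1/L^2$. The exact solution gives $1/\sqrt x$ and $1/L$.

Klumpp and Lipowsky [1] placed the filament in a tube whose ends are held in radial equilibrium. From domain wall arguments, mean field theory and simulations they concluded that the ASEP phase diagram is unchanged. They also observed $1/x$ profiles in wide tubes and described the crossover to $1/\sqrt x$ by a scale-dependent diffusion coefficient. With its two fit parameters held fixed, that ansatz puts the crossover at $x\sim(R^2\ln R)^2$.

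Later treatments of open multilane systems also rest on mean field theory [7,8]. On the rigorous side, Bahadoran [9] proved the extremal current principle [4,10] for a class of translation invariant attractive systems. Amir, Bahadoran, Busani and Saada [11] obtained invariant measures and Euler hydrodynamics for a fixed number of infinite lanes. These limit theorems are not uniform in the cross section, and they do not resolve boundary layers or corrections to the current. The tube has no known exact solution that would supply this information.

Here we prove the phase diagram uniformly in $R$ and determine how far mean field theory reaches. With $N\sim R^2$ unbound channels, the excess current in the maximal current phase is at least of order $N^2/L^2+1/(NL)$. The first term is the mean field value and the second comes from fluctuations. They balance at $L\sim N^3$, and we show that mean field theory is exact below this length.

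Section II defines the model. Section III solves an auxiliary boundary condition exactly, which gives the fluctuation term. Section IV treats the phase diagram and the profiles. Technical estimates are proved in the appendices.

## II. Theoretical modelling

### A. Tube geometry and hopping rates

The sites are $i=(x,s)$ with $1\le x\le L$, $s\in\mathbb Z^2$ and $|s|\le R$, where $R\geq1$ is an integer. Sites with the same $x$ form a *layer*. The filament is the line $s=0$. The number $N$ of other lines, or *channels*, satisfies $R^2\le N\le8R^2$.

Each site holds $n_i\in\{0,1\}$ motors. Jumps to vacant sites occur at the following positive rates:

- $v$ from $(x,0)$ to $(x+1,0)$;
- $D$ between neighboring sites off the filament;
- $D\epsilon$ from a filament site to each of its four unbound neighbors, and $D\pi_{\rm ad}$ back.

The choice in [1] is $D=1/6$. Put $\kappa=\epsilon/\pi_{\rm ad}$. Bound and unbound densities in radial equilibrium, and their current, are parametrized by a chemical potential $\lambda$:

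$$\rho(\lambda)=\frac{e^\lambda}{1+e^\lambda},\qquad u(\lambda)=\frac{\kappa e^\lambda}{1+\kappa e^\lambda},\qquad j(\lambda)=v\rho(1-\rho)=v\rho'(\lambda).$$

Thus $\rho=r(u):=u/d(u)$ with $d(u)=\kappa+(1-\kappa)u$. Let $\nu_\lambda$ be the product measure with these densities, and let $u_*=u(0)$.

We use boundary condition (B) of [1]. The layers $0$ and $L+1$ are reservoirs, drawn afresh from $\nu_a$ and $\nu_b$ at each jump attempt. The stationary state is $\mu=\mu_L^{a,b}$, with expectation $E$. Write

$$\tau_x=n_{(x,0)},\qquad U_x=\frac1N\sum_{s\ne0}n_{(x,s)},\qquad \rho_x=E\tau_x,\qquad u_x=EU_x .$$

With the reservoir densities inserted at $0$ and $L+1$, the stationary current is

$$J=vE[\tau_{x-1}(1-\tau_x)]+ND(u_{x-1}-u_x),\qquad 1\le x\le L+1.\tag{1}$$

Throughout, $L\ge N$ and $|a|,|b|,|\lambda|\le A$ for some $A\ge1$. Positive constants $C,c$ depend only on the four rates and on $A$, never on $R$ or $L$. Averaging (1) over $x$ gives $|J|\le C$. We write $X\ll Y$ for $X/Y\to0$. Two scales will recur:

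$$\theta_X=\frac NX+\frac1{NX^{1/3}},\qquad \ell(\theta)=\frac N\theta+\frac1{(N\theta)^3},\qquad\text{with}\quad \ell(K\theta_X)\le\frac{2X}K\ \ (K\ge1).\tag{2}$$

Reflecting the tube and exchanging particles with holes gives a tube of the same kind, with $\epsilon\leftrightarrow\pi_{\rm ad}$ and $(a,b)\to(-b,-a)$. We call this *the symmetry*.

### B. Comparison of stationary states

**Lemma 1.**

(a) $\mu^{\lambda,\lambda}=\nu_\lambda$, with current $j(\lambda)$. The state $\mu^{a,b}$ increases stochastically with $a$ and $b$. The current increases with $a$ and decreases with $b$.

(b) The probability that a site is occupied, given all other sites, lies between the two reservoir densities of its line.

(c) If $a\ge b$, then $\rho_x$ and $u_x$ are nondecreasing in $L$ and nonincreasing in $x$.

The proof is in Appendix A. Part (c) follows Liggett's idea for a single lane [3].

## III. Boundaries controlled by the motor number

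Fixing the particle number on a ring raises the current by an amount of order $1/L$ [12]. We transfer this effect to the open tube by letting the boundary rates depend on the total number $\mathcal N$ of motors. Rates of this general type appear in models with finite resources [13].

**Proposition 2.** For $a>0>b$,

$$J\ge\frac v4+\frac v{144}\min\Big\{a^2,\,b^2,\,\frac1{NL}\Big\}.\tag{3}$$

*Proof.* Take $\psi>0$ on $\mathbb Z$ with $e^b\le\psi(m+1)/\psi(m)\le e^a$. Put $\bar\psi(m)=\psi(m)+\psi(m+1)$ and $e^{\lambda_m}=\bar\psi(m+1)/\bar\psi(m)$, so that $b\le\lambda_m\le a$.

In an auxiliary tube, let motors enter the filament at rate $v\psi(\mathcal N+1)/\bar\psi(\mathcal N)$ and leave it at rate $v\psi(\mathcal N)/\bar\psi(\mathcal N)$. At both ends of each channel, let the transitions $\mathcal N=m\to m+1$ and $m+1\to m$ have rates $Du(\lambda_m)$ and $D(1-u(\lambda_m))$.

The measure $\bar\psi(\mathcal N)\nu_0$ is stationary. Indeed, all moves except those along the filament obey detailed balance. For the filament moves, gain minus loss equals $v\nu_0(n)$ times

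$$\bar\psi(\mathcal N)(\tau_L-\tau_1)+\tau_1\psi(\mathcal N)-(1-\tau_1)\psi(\mathcal N+1)+(1-\tau_L)\psi(\mathcal N+1)-\tau_L\psi(\mathcal N)=0 .$$

At the left end only the filament carries a net current. With $M=\mathcal N-\tau_1+1$, this current is

$$J'=\frac{v\,E_{\nu_0}\psi(M)}{E_{\nu_0}[\psi(M-1)+2\psi(M)+\psi(M+1)]}.$$

Next we show $J\ge J'$. Couple the two tubes so that they move together whenever possible. Call a site *positive* if it is occupied in the original tube only. The auxiliary tube fills more slowly and empties faster at the left end, and the reverse holds at the right end. Hence positive sites are created only at the left end.

Consider the net left inflow of the original tube minus that of the auxiliary tube. It rises by one when a positive site is created, and it falls only when one is destroyed. It therefore stays above $-(N+1)L$, which gives $J\ge J'$.

Finally, let $\omega^2$ be the minimum in (3), and choose $\psi(m)=2+\cos\omega(m-E_{\nu_0}M)$. This is admissible because $\log\psi$ is $\omega$-Lipschitz. Since $\omega^2\,{\rm Var}\,M\le1$, the cosine has mean at least $1/2$. The second difference of $\psi$ at $M$ thus has mean at most $-(1-\cos\omega)\le-\omega^2/3$. As $\psi\le3$, we obtain $J'\ge v/(4-\omega^2/9)$. ∎

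## IV. Open boundaries with radial equilibrium

### A. Entropy production and local densities

Let $f$ be the density, relative to $\nu_\lambda$, of the marginal of $\mu$ on the layers $I=[x,y]$. For a bond $\beta$ inside $I$ define

$$\mathcal D_\beta(I)=\sum_{n\to n'\text{ across }\beta}\nu_\lambda(n)\,{\rm rate}(n\to n')\,\Phi(f(n),f(n')),\qquad \Phi(p,q)=p\log\frac pq-p+q .$$

The function $\Phi$ is convex, homogeneous and at least $(\sqrt p-\sqrt q)^2$. So $\mathcal D_\beta(I)$ is nonnegative, independent of $\lambda$, and increasing in $I$. The entropy production of $I$ is $\Sigma(x,y)=\sum_\beta\mathcal D_\beta(I)$.

Let $\mathcal L$ be the generator. The left entropy flux $W_-(x,y)$ is the contribution to $E[\mathcal L\log f]$ of the jumps through the left face of $I$, minus $v(\rho_x-\rho(\lambda))$. The right flux $W_+(x,y)$ is the contribution of the right face, plus $v(\rho_y-\rho(\lambda))$. Local balances of this type go back to Holley [14].

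**Lemma 3.** We have $\Sigma=W_-+W_+$ and $\Sigma\le C$. If $y=L$ and $\lambda=b$, then $W_+\le0$. If $a=-b=\delta>0$, then

$$\frac{4ND}{g}e^{-2\delta}\sum_{x=0}^L(u_x-u_{x+1})^2\le\int_{-\delta}^{\delta}(J-j(\lambda))\,d\lambda,\qquad g:=\frac{4\kappa}{(1+\kappa)^2}.\tag{4}$$

As local densities we use conditional expectations. Fix $y$ and write $\Sigma_x=\Sigma(x,y)$. Let $E_x$ denote conditioning on all sites of the layers $x,\dots,y$ except $(x,0)$. Set

$$t_x=E_x\tau_x,\qquad w_x=E_x[\tau_{x-1}(1-\tau_x)].$$

An integer $k\ge2$, depending only on $\kappa$, is fixed in Appendix B. For $x>k$ put

$$Z_x=\frac1k\sum_{z=x-k}^{x-1}U_z,\qquad q_x=E_xZ_x=:u(\Lambda_x),\qquad \hat q_x=q_x-u(\lambda),\qquad m_x=E\hat q_x^2 .$$

By Lemma 1(b), $\Lambda_x$ lies between $a$ and $b$. The error of the mean field closure is

$$e_x=|t_x-r(q_x)|+|w_x-r(q_x)(1-r(q_x))|,\qquad \mathcal E_x=Ee_x^2 .$$

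In the next two lemmas $3k<x_0\le x_1\le y$. The symbol $\sum$ is a sum over $x_0\le x\le x_1$, and $\partial$ is a sum over the $2k$ layers $x_0-2k\le x<x_0$.

**Lemma 4 (closure).** There are random variables $\Gamma_x,\zeta_x\ge0$ such that

$$e_x\le C\big(\sqrt{\Gamma_x/N}+\Gamma_x+\zeta_x\big),\qquad \sum E\zeta_x^2\le CR\,\partial\Sigma,\tag{5}$$

$$\sum(E\Gamma_x+\mathcal E_x)\le C\,\partial(m+\mathcal E+R\Sigma)+C\Big(\frac{\partial\Sigma}{N}\sum m_x\Big)^{1/2}.\tag{6}$$

**Lemma 5 (entropy flux).** Let $F_x=\int_\lambda^{\Lambda_x}(z-\lambda)j'(z)\,dz$. For $0<\theta\le1$,

$$\sum\big(W_-(x,y)+\mathcal E_x-EF_x\big)\le C\theta\sum m_x+C\ell(\theta)\,\partial(\theta m+\theta\mathcal E+\Sigma).\tag{7}$$

Lemmas 3–5 are proved in Appendix B.

### B. Phase diagram

Let $J_*$ be the maximum of $j$ on $[b,a]$ if $a\ge b$, and its minimum on $[a,b]$ otherwise. Off the coexistence line $a=-b<0$, it is attained at a single point $\lambda_*$:

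| phase | region | $\lambda_*$ |
|---|---|---|
| low density | $a<0,\ a+b<0$ | $a$ |
| high density | $b>0,\ a+b>0$ | $b$ |
| maximal current | $a\ge0\ge b$ | $0$ |

This is the phase diagram of the ASEP with boundary densities $\rho(a)$ and $\rho(b)$.

**Theorem 1.** For every radius,

$$|J-J_*|\le C\big(N/L+L^{-1/4}\big).$$

If $(a,b)$ is fixed off the coexistence line and $L/N\to\infty$, then

$$\frac1L\sum_{x=1}^L\big(|\rho_x-\rho(\lambda_*)|+|u_x-u(\lambda_*)|\big)\to0 .$$

*Proof.* We may assume $L>6k$. Apply Lemma 4 with $x_0=3k+1$ and $x_1=y=L$, and denote averages over this range by a bar. Since $\Sigma\le C$ and $R\le\sqrt L$, we get $\overline{Ee_x}\le CL^{-1/4}$. Averaging (1) gives

$$\big|J-\overline{Ej(\Lambda_x)}\big|\le C(N/L+L^{-1/4}).$$

By Lemma 1, $j(\Lambda_x)\le J_*\le J$ if $a\ge b$, and both inequalities are reversed if $a\le b$. The left side therefore equals $|J-J_*|+\overline{E|j(\Lambda_x)-J_*|}$. This proves the first claim. If $\lambda_*$ is unique, it also forces $\overline{E|\Lambda_x-\lambda_*|}\to0$.

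The densities follow from $|\rho_x-E\rho(\Lambda_x)|\le Ee_x$ and $\overline{(u_x-Eq_{x+1})^2}\le C/L$. The last bound is a case of (B3). ∎

The condition $L\gg N$ cannot be dropped, as (10) below shows.

### C. Density profiles

#### 1. Low density and high density phases

**Theorem 2.** For $a\ge b\ge0$ and $1\le x\le L$, with $\ell(0)=\infty$,

$$0\le\rho_x-\rho(b),\ \ u_x-u(b)\le C\theta_x\,e^{-cx/\ell(b)}.\tag{8}$$

For fixed $b>0$, the boundary layer thus decays exponentially on a length $O(R^2)$. The symmetry gives the corresponding statement for $0\ge a\ge b$.

*Proof.* The lower bounds follow from Lemma 1(a). By Lemma 1(c) we may take $L$ as large as we like. Choose $\lambda=b$ and $y=L$. Then $\Sigma_x\le W_-$ and $\hat q_x\ge0$. Since $j'(z)\le-cz$ on $[0,A]$, we have $F_x\le-c(b\hat q_x^2+\hat q_x^3)$. For the bounded quantity $P_x=\Sigma_x+\mathcal E_x+E(b\hat q_x^2+\hat q_x^3)$, Lemma 5 gives

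$$\sum P_x\le C_1\theta\sum m_x+C_1\ell(\theta)\,\partial(\theta m+P).\tag{9}$$

*Algebraic decay.* Let $\bar P(X)$ be the average of $P_x$ over $X\le x<2X$, for $X=4k,8k,16k,\dots$. In (9) take $\theta=K\theta_X$ and $x_1=4X$, and use $C_1\theta m\le P/2+C\theta^3$. Averaging over $x_0\in[X+2k,2X]$ and using (2), we find

$$\bar P(2X)\le(C/K)\bar P(X)+CK^3\theta_X^3 .$$

If $K\theta_X>1$, this holds trivially. Fix $K$ with $C/K\le1/16$. Since $\theta_X^3\le8\theta_{2X}^3$ and $\theta_{4k}\ge c$, induction gives $\bar P(X)\le C\theta_X^3$.

*Exponential decay.* For $b>0$, take $\theta=c_1b$ with $c_1$ so small that $\theta\le1$ and $C_1\theta m\le P/2$. The tail sums $T(x)=\sum_{z=x}^LP_z$ then obey

$$T(x)\le C\ell(b)\,[T(x-2k)-T(x)].$$

Averaging this inequality gives $T(2X)\le C\ell(b)\bar P(X)$. Iterating it gives $T(4X)\le e^{-cX/\ell(b)}T(2X)$. Hence $\bar P(4X)\le C\theta_X^3e^{-cX/\ell(b)}$ for $X\ge\ell(b)$. For smaller $X$ this follows from the algebraic bound.

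Finally, $u_x-u(b)\le E\hat q_x$ and $\rho_x-\rho(b)\le CE\hat q_x+Ee_x$, so both are at most $CP_x^{1/3}$. Monotonicity in $x$ turns the averaged bound into (8). For $x<32k$, (8) is trivial. ∎

#### 2. Maximal current phase

The natural length of mean field theory is

$$\ell_0=\frac{gND}{v}=\frac{4\kappa}{(1+\kappa)^2}\,\frac{ND}{v}.$$

**Theorem 3.** Fix $a>0>b$.

(i) For every radius and every $L\ge N$, with $c$ depending also on $a$ and $b$,

$$c\Big(\frac{N^2}{L^2}+\frac1{NL}\Big)\le J-\frac v4\le C\Big(\frac{N^2}{L^2}+\frac1{N^2L^{2/3}}\Big).\tag{10}$$

(ii) If $N\ll L\ll N^3$ and $x/L\to\xi\in(0,1)$, then

$$\frac{L^2}{v\ell_0^2}\Big(J-\frac v4\Big)\to\pi^2,\qquad \frac L{\ell_0}\Big(\rho_x-\frac12\Big)\to\pi\cot\pi\xi .\tag{11}$$

If instead $L\gg N^3$, the first quantity tends to infinity.

(iii) If $N\ll x\ll\min(L,N^3)$, then

$$\rho_x-\frac12=(1+o(1))\frac{\ell_0}{x},\qquad u_x-u_*=(1+o(1))\frac{g\ell_0}{x}.\tag{12}$$

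This also holds for $b=0$, the case used for the decay measurements in [1].

The difficulty is that the two boundary layers produce entropy of order one, far too much for the precision needed. The next lemma shows that the closure is nevertheless accurate in the interior. Write $\langle\cdot\rangle_p$ for the average over $pX\le x\le8X$.

**Lemma 6.** Let $a\ge0\ge b$, $\lambda=0$ and $y=\lfloor L/2\rfloor$. For integers $X$ with $\max(N,4k)\le X\le L/16$,

$$\langle m_x\rangle_5\le C\theta_X^2,\qquad \langle Ee_x\rangle_5\le C\theta_X^2\Big[R^{-1/2}+\min(1,X/N^3)^{1/2}\Big].\tag{13}$$

The proof is in Appendix C.

*Proof of Theorem 3.* Equation (1) and Jensen's inequality give

$$J-\frac v4+v\Big(Er(q_x)-\frac12\Big)^2\le ND(u_{x-1}-u_x)+vEe_x.\tag{14}$$

For $a\ge0\ge b$, compare $\mu$ with $\mu^{a,0}$ and $\mu^{0,b}$. Theorem 2 and the symmetry show that $\rho_x-\frac12$ and $u_x-u_*$ lie between $-C\theta_{L+1-x}$ and $C\theta_x$.

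*Part (i).* Averaging (14) gives $J-v/4\le C\theta_X^2$ for every $X$ allowed in Lemma 6. Take $X=\lfloor L/16\rfloor$. If this value is not allowed, then $\theta_L\ge c$ and $J\le C$ suffices.

The lower bound $c/(NL)$ is Proposition 2. For the other term, reduce the reservoirs to $\pm\delta$, which can only lower $J$. By Cauchy–Schwarz, (4) gives $cN\delta^2/L\le2\delta(J-v/4)+C\delta^3$. Choose $\delta$ to be a small multiple of $N/L$. This proves (i) and the last sentence of (ii).

*A differential inequality.* Consider a sequence of tubes with $a\ge0\ge b$, where $a$ and $b$ may vary. Choose a scale $X$ with $N\ll X\ll N^3$, and with either $X=L$ or $X\ll L$. The functions

$$\xi\mapsto\frac X{g\ell_0}\big(u_{\lceil\xi X\rceil}-u_*\big)$$

are nonincreasing and locally bounded, on $(0,1)$ or $(0,\infty)$ respectively. Along a subsequence they converge to a nonincreasing $\phi$ at its continuity points. The numbers $(X/\ell_0)^2(J/v-\frac14)$ are nonnegative, and bounded by the estimate in part (i). We may assume that they converge to some $\mathcal J$.

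Since $r'(u_*)=1/g$, we have $Er(q_x)-\frac12=E\hat q_x/g+O(m_x)$. Also $|\rho_x-Er(q_x)|\le Ee_x$. Any compact part of the open left half of the rescaled tube is covered by finitely many windows of Lemma 6. There the averages of $m_x$ and $Ee_x$ are $O(N^2/X^2)$ and $o(N^2/X^2)$, respectively.

Consequently $(X/\ell_0)(Er(q_x)-\frac12)$ and $(X/\ell_0)(\rho_x-\frac12)$ both converge to $\phi$ locally in $L^1$. The second is monotone, so it also converges at continuity points of $\phi$. Summing (14) between two such points gives $\phi(\xi_1)-\phi(\xi_2)\ge\int_{\xi_1}^{\xi_2}(\mathcal J+\phi^2)$. The symmetry handles the right half. Thus

$$-\phi'\ge\mathcal J+\phi^2\quad\text{almost everywhere.}\tag{15}$$

*Part (ii).* Take $X=L$. First consider the weak reservoirs $a=-b=4K\ell_0/L$ with $K$ fixed, and call the limiting current $\mathcal J_K$. By (4), the linearly interpolated profiles are bounded in $H^1(0,1)$. So $\phi\in H^1$, $\phi(0)=K$, $\phi(1)=-K$, and the limit of (4) reads

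$$\int_0^1\phi'^2\,d\xi\le\int_{-K}^K(\mathcal J_K+z^2)\,dz=\int_0^1(-\phi')(\mathcal J_K+\phi^2)\,d\xi .$$

This forces equality in (15). Since $\phi$ changes sign, $\mathcal J_K>0$. Integration gives $\sqrt{\mathcal J_K}=2\arctan(K/\sqrt{\mathcal J_K})$, so $\mathcal J_K\to\pi^2$ as $K\to\infty$.

For fixed $a>0>b$, Lemma 1(a) now yields $\mathcal J\ge\pi^2$. By (15), the increasing function ${\rm arccot}(\phi/\sqrt{\mathcal J})$ has derivative at least $\sqrt{\mathcal J}$ almost everywhere. It maps $(0,1)$ into $(0,\pi)$. Hence $\mathcal J=\pi^2$ and $\phi=\pi\cot\pi\xi$. Every subsequence has this limit, which proves (11).

*Part (iii).* Take $X=x$. From $-\phi'\ge\phi^2$ on $(0,\infty)$ we get $\phi(\xi)\le1/\xi$. With monotonicity, this gives the upper bounds in (12).

For the lower bounds, shorten the tube to length $Kx$, and lower $b$ if it is zero. By Lemma 1 this can only decrease $\rho_x$ and $u_x$. Part (ii) applies to the shorter tube. So the ratios in (12) have lower limit at least $(\pi/K)\cot(\pi/K)$, which tends to 1 as $K\to\infty$. ∎

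## V. Summary and conclusions

An open tube with radial equilibrium at its ends has the ASEP phase diagram as soon as its length is large compared with its cross section. In the maximal current phase, mean field theory is asymptotically exact between the lengths $R^2$ and $R^6$, amplitudes included. Its prediction for the current fails beyond $R^6$.

The mean field amplitude $\ell_0$ of the $1/x$ law in [1] is therefore correct for wide tubes, and the law persists much further than $R^4$. The parameters of the scale-dependent diffusion coefficient cannot both be independent of $R$, in line with the drift of the fitted values reported there.

We have not proved the expected $1/\sqrt x$ decay for $x\gg R^6$. In that range we have only the bounds (8) and (10). Boundary layers for $a<b$, the profile on the coexistence line, and the diffusive boundary condition (C) of [1] are not treated.

## Appendix A: Monotonicity

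**Proof of Lemma 1(a).** Invariance of $\nu_\lambda$ is the case $\psi(m)=e^{\lambda m}$ of the calculation in Section III. The coupling used there preserves the order of configurations, so $\mu$ is monotone in $a$ and $b$. Equation (1) at $x=L+1$ and at $x=1$ then gives the statements about $J$.

**Proof of (b).** Let $a\ge b$. We show that $d\mu/d\nu_b$ is increasing. It is the long-time limit of $e^{t\mathcal L^*}1$, where $\mathcal L^*$ is the adjoint in $L^2(\nu_b)$. By Trotter's formula it suffices to split $\mathcal L^*$ into parts whose flows preserve nonnegative increasing functions. There are three kinds.

1. The generator of the tube with the filament direction reversed, the right reservoir $b$, and no moves at the left end. It preserves order.
2. For each unbound site $i$ of layer 1, the operator $f\mapsto D\big(\frac{d\nu_a}{d\nu_b}(n_i)\bar f-f\big)$. Here $\bar f$ is the $\nu_b$-average of $f$ over $n_i$, and the one-site density is increasing.
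3. An operator on the values $f_0,f_1$ of $f$ at $\tau_1=0,1$:

$$\dot f_0=v(\rho(b)-\rho(a))f_0,\qquad \dot f_1=v(1-\rho(b))\Big(\frac{\rho(a)}{\rho(b)}f_0-f_1\Big).$$

The flow of the third part is a nonnegative matrix, so it preserves monotonicity in the other variables. It preserves $f_1\ge f_0$ because

$$\dot f_1-\dot f_0=-v(1-\rho(b))(f_1-f_0)+v\,\frac{\rho(a)-\rho(b)}{\rho(b)}\,f_0 .$$

For $a\le b$ the same argument shows that $d\mu/d\nu_b$ is decreasing. This gives the bound by the right reservoir. The symmetry gives the other bound.

**Proof of (c).** Let $G$ be an increasing function on $L+1$ layers, and let $\bar G$ be its $\nu_b$-average over the last layer. From the mean of $\mathcal L_{L+1}G$ under $\mu_L\otimes\nu_b$, subtract $E_{\mu_L}\mathcal L_L\bar G=0$. The reversible moves acting only on the last layer contribute nothing, and one term per line remains.

For a given line, let $p$ be the right reservoir density and $q\ge p$ the conditional density at layer $L$. Let $G_{00},\dots,G_{11}$ be the values of $G$ for the four states of its last two sites. Direct expansion gives

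$$v(1-p)(q-p)(G_{01}-G_{00})$$

for the filament, and

$$D(q-p)\big[(1-p)(G_{01}-G_{00})+p(G_{11}-G_{10})\big]$$

for a channel. Both are nonnegative. Applying this to $e^{t\mathcal L_{L+1}}G$ shows $\mu_L\otimes\nu_b\le\mu_{L+1}$. By the symmetry, $\mu_{L+1}\le\nu_a\otimes\mu_L$. Hence $\rho^{(L+1)}_{x+1}\le\rho^{(L)}_x\le\rho^{(L+1)}_x$, and likewise for $u$. ∎

## Appendix B: Entropy estimates

### 1. Proof of Lemma 3

In $0=E[\mathcal L\log f]$, write $f\log(f'/f)=-\Phi(f,f')+f'-f$ for each jump inside $I$, where $f'$ is the value after the jump. The terms $f'-f$ cancel on reversible bonds. On the filament they sum to $v(\rho_y-\rho_x)$. Thus $\Sigma=W_-+W_+$.

For an unbound site $i$ of layer $x$, let $p_i$ and $p_i^-$ be the mean occupations of $i$ and of its left neighbor, given all sites of $I$ except $i$. Let $h(p)$ be the relative entropy of Bernoulli($p$) with respect to Bernoulli($u(\lambda)$). Then

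$$W_-=EH(t_x,w_x)+D\sum_iE[(p_i^--p_i)h'(p_i)],\tag{B1}$$

$$H(t,w)=v\Big[w\Big(\log\frac t{1-t}-\lambda\Big)-t+\rho(\lambda)\Big].$$

For $x=1$ and $\lambda=a$ we have $p_i^-=u(a)$ and $w_1=\rho(a)(1-t_1)$. Every term of (B1) is then nonpositive; for $H$ use $\log z\le z-1$. By the symmetry, $W_+\le0$ for $y=L$ and $\lambda=b$.

Changing $\lambda$ from $a$ to $b$ adds $(a-b)\mathcal N$ and a constant to $\log f$. Therefore

$$\Sigma(1,L)-W_-\big|_{\lambda=a}-W_+\big|_{\lambda=b}=\int_b^a(J-j(\lambda))\,d\lambda ,$$

and $\Sigma\le C$ follows.

For (4), keep only the longitudinal bonds and the end terms of the channels. Let $P_{10},P_{01}$ be the probabilities of the two singly occupied states of such a bond. By convexity,

$$\mathcal D_\beta\ge D(P_{10}-P_{01})\log\frac{P_{10}}{P_{01}}\ge \frac{D(P_{10}-P_{01})^2}{\max(P_{10},P_{01})}.$$

The difference $P_{10}-P_{01}$ is the density difference across the bond. By Lemma 1(b), the maximum is at most $u(\delta)(1-u(-\delta))\le e^{2\delta}g/4$. For the end terms use $h''\ge4e^{-2\delta}/g$ on $[u(-\delta),u(\delta)]$. Jensen's inequality, applied also to the average over channels, gives (4). ∎

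### 2. Exchange of two sites

Fix $x>2k$ and work with the marginal on $[x-2k,y]$. Let the box $B$ consist of the layers $x-2k,\dots,x-1$ and the site $(x,0)$. The sum of $\mathcal D_\beta$ over the bonds of $B$ is at most

$$\sigma_x:=\Sigma_{x-2k}-\Sigma_x,\qquad\text{and}\qquad\sum\sigma_x\le\partial\Sigma .$$

Let $\kappa_i=1$ on the filament and $\kappa_i=\kappa$ elsewhere. For $i,i'\in B$, let $\Delta_{ii'}$ be the conditional mean of $\kappa_{i'}n_i(1-n_{i'})-\kappa_in_{i'}(1-n_i)$ given all other sites. For any self-avoiding path $\wp$ from $i$ to $i'$ in $B$,

$$E\Delta_{ii'}^2\le C\,E_{\nu_\lambda}\Big(\sqrt{f(n^{ii'})}-\sqrt{f(n)}\Big)^2\le C|\wp|\sum_{\beta\in\wp}\mathcal D_\beta ,\tag{B2}$$

where $n^{ii'}$ has the two occupations exchanged. The first step uses $(p-q)^2\le2(p+q)(\sqrt p-\sqrt q)^2$. The second is the usual moving particle argument [15]. The exchange is a product of $2|\wp|-1$ neighbor exchanges that use each bond at most twice. Intermediate configurations have comparable $\nu_\lambda$-weight, because $B$ contains only $2k+1$ filament sites. In particular, $E\Delta_{ii'}^2\le CR\sigma_x$.

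Let $\mathcal F_x$ be the $\sigma$-algebra of the layers $x,\dots,y$. For $z<z'<x$, apply the one-bond case of (B2), with the marginal on $[z,y]$, to the $N(z'-z)$ channel bonds between $z$ and $z'$. Cauchy–Schwarz gives

$$E\big(E[U_z-U_{z'}\mid\mathcal F_x]\big)^2\le C\,\frac{z'-z}N\,(\Sigma_z-\Sigma_x).\tag{B3}$$

The same bound holds for the coarser conditioning $E_x$.

### 3. Proof of Lemma 4

The idea is that conditional covariances are controlled by martingale increments, whose squares telescope. It is related to the pinning lemma of information theory [16].

A prime denotes a quantity at $x-k$, such as $Z',q',t',w',e',\tau'$. Write $\tau''=\tau_{x-k-1}$, and omit the index $x$ on unprimed quantities. Write $Y\simeq\tilde Y$ if $E(Y-\tilde Y)^2\le CR\sigma_x$. This relation survives averaging and multiplication by bounded variables. The symbol $\zeta$ denotes a nonnegative variable $\simeq0$, enlarged as needed. Define

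$$Q={\rm Var}_xZ,\qquad V={\rm Var}_x\,q',\qquad \Gamma=V+E_xe'^2\le5 .$$

*The variance of $Z$.* In each off-diagonal term $n_in_{i'}$ of $Z^2$, use (B2) to move $i'$ to the left by $k$ layers. This gives $E_xZ^2\le1/(kN)+E_x[ZZ']+\zeta$. The conditioning $E_{x-k}$ refines $E_x$ and fixes $Z$. So $E_x[ZZ']=E_x[Zq']$ and $E_xq'=E_xZ'\simeq q$. Hence $Q\le1/(kN)+\sqrt{QV}+\zeta$, which implies

$$Q\le\frac2{kN}+V+\zeta.\tag{B4}$$

*The filament.* Exchanges between filament sites give $t\simeq E_xt'$ and $w\simeq E_xw'$. For a filament site and an unbound site, the expression in $\Delta_{ii'}$ is $\tau d(n)-n$. Averaging over the sites of $Z$ therefore gives

$$E_x[\tau'd(Z)]\simeq q,\qquad E_x[\tau''(1-\tau')d(Z)]\simeq E_x[(1-\tau')Z].$$

Here we may replace $\tau'$ by $t'$ and $\tau''(1-\tau')$ by $w'$. Thus

$$t\,d(q)\simeq q-(1-\kappa){\rm Cov}_x(t',Z),$$

$$w\,d(q)\simeq(1-t)q-{\rm Cov}_x(t',Z)-(1-\kappa){\rm Cov}_x(w',Z).$$

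Both $t'$ and $w'$ are within $e'$ of Lipschitz functions of $q'$, and $d\ge\min(1,\kappa)$. Cauchy–Schwarz yields

$$e\le C_0\sqrt{Q\Gamma}+\zeta ,\tag{B5}$$

where $C_0$ depends on $\kappa$ only. With (B4), this proves (5).

*Contraction.* Fix $k\ge\max(2,16C_0^2)$. Squaring (B5) gives $e^2\le\Gamma/4+C\Gamma(V+\zeta)+2\zeta^2$. Since $\Gamma$ is bounded, this is at most $\Gamma/2+C(V+\zeta^2)$. Hence

$$\mathcal E_x\le\tfrac12\mathcal E_{x-k}+C(EV_x+R\sigma_x).\tag{B6}$$

*Telescoping.* We have $m_{x-k}=EV_x+E(\hat q+E_x[Z'-Z])^2$. By (B3),

$$EV_x\le m_{x-k},\qquad EV_x\le m_{x-k}-m_x+C\sqrt{m_x\sigma_x/N}.\tag{B7}$$

Sum (B6) and the second bound in (B7) over $x$. Since $E\Gamma_x=EV_x+\mathcal E_{x-k}$, Cauchy–Schwarz gives (6). ∎

### 4. Proof of Lemma 5

*The filament term of (B1).* At $t=r(q)$, $w=t(1-t)$ we have $H=F_x$, $\partial_tH=0$ and $|\partial_wH|\le C|\hat q|$. By Lemma 1(b), the second derivatives of $H$ are bounded on the relevant range. Hence $H(t_x,w_x)\le F_x+C|\hat q_x|e_x+Ce_x^2$. By (5),

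$$|\hat q|e\le C\big(\theta\hat q^2+\alpha\Gamma+\zeta^2/\theta\big),\qquad \alpha:=1+\frac1{N\theta}.$$

Sum over $x$ and insert (5) and (6). The square root in (6) contributes at most $C\theta\sum m_x+C\alpha^2\partial\Sigma/(N\theta)$. Each of $\alpha/\theta$, $\alpha R$, $R/\theta$ and $\alpha^2/(N\theta)$ is at most $C\ell(\theta)$. So the filament term, together with $\sum\mathcal E_x$, satisfies (7).

*The channel terms.* Let $P_s=E[n_{(x-1,s)}\mid\mathcal F_x]$ and $\mathcal H_x=\sum_{s\ne0}Eh(P_s)$, with $\mathcal F_{y+1}$ trivial. Convexity gives $(p_i^--p_i)h'(p_i)\le h(p_i^-)-h(p_i)$. The conditioning in $p_i$ and $p_i^-$ lies between $\mathcal F_{x+1}$ and $\mathcal F_x$. By Jensen's inequality the channel terms are at most $D(\mathcal H_x-\mathcal H_{x+1})$, so their sum over $x$ is at most $D\mathcal H_{x_0}$.

To bound $\mathcal H_x$, use $h(p)\le C(p-u(\lambda))^2$. Any two points of the disc are joined inside it by a path of one horizontal and one vertical segment, because one of the two possible corners lies in the disc. These paths have length at most $4R$, and each bond lies on at most $CRN$ of them. By (B2), the channel average $\bar P$ satisfies

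$$\sum_sE(P_s-\bar P)^2=\frac1{2N}\sum_{s,s'}E(P_s-P_{s'})^2\le CR^2\sigma_x .$$

By (B3), $\bar P$ differs from $E[q_{x-k}\mid\mathcal F_x]$ by at most $C\sigma_x/N$ in mean square. Hence $\mathcal H_{x_0}\le CN\,\partial(m+\Sigma)$. Since $N\le\theta\ell(\theta)$, (7) follows. ∎

## Appendix C: The interior of the maximal current phase

We prove Lemma 6. Let $\lambda=0$, $4k\le X\le L/16$ and $8X\le y\le L+1-X$. Write $\theta=\theta_X$ and $S(X)=\Sigma(X,L+1-X)$.

**Step 1: third moments.** We claim that for $0<\gamma\le1$,

$$\langle E|\hat q_x|^3\rangle_2\le C_\gamma\theta^3+C\gamma^2S(X).\tag{C1}$$

For each level $\vartheta=2^i\theta\le1$, $i\ge0$, let $\bar U$ be the average of $U_z$ over the $l$ layers preceding $x$, where

$$l=\max\Big(k,\Big\lceil\gamma2^{-i}\sqrt{NX/\theta}\Big\rceil\Big)\le X .$$

If $l=k$, then $E_x\bar U=q_x$. Otherwise (B3) and telescoping give

$$\big\langle E(q_x-E_x\bar U)^2\big\rangle_2\le\frac{Cl^2S(X)}{NX}\le\frac{C\gamma^24^{-i}S(X)}\theta.\tag{C2}$$

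Put $\Psi=(\bar U-u_*-\vartheta)_+$. Both $\Psi$ and $\bar U-\Psi$ are increasing, and $\mu^{A,\vartheta}$ dominates both $\mu$ and $\nu_\vartheta$. Hence

$$E\Psi\le E_{\nu_\vartheta}\Psi+\big(E_{\mu^{A,\vartheta}}\bar U-u(\vartheta)\big).$$

We have $u(\vartheta)-u_*\le\vartheta/4$ and $Nl\vartheta^2\ge\gamma2^i(N^3X\theta^3)^{1/2}\ge\gamma2^i$. Hoeffding's inequality bounds the first term by $(\vartheta/\gamma)e^{-\gamma2^i}$. Theorem 2 and (2) bound the second by $C\theta e^{-c2^i}$.

The block is at distance at least $X$ from both ends, so the symmetry gives the same bound for the lower tail. By the inequalities of Markov and Jensen,

$$\mu(|\hat q_x|>3\vartheta)\le\vartheta^{-2}E(q_x-E_x\bar U)^2+C_\gamma e^{-c\gamma2^i}.$$

Multiply by $\vartheta^3$, sum over $i$, and use (C2). This proves (C1).

**Step 2: entropy production.** Iterate (B6) $\lfloor X/k\rfloor$ times, using the first bound in (B7). Since $2^{-X/k}\le C\theta^2$,

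$$\langle\mathcal E_x\rangle_3\le C\big(\langle m_x\rangle_2+RS(X)/X+\theta^2\big).\tag{C3}$$

Suppose $K\theta\le1$ with $K\geq1$, so that $X\ge R$. Apply (7) with parameter $K\theta$ and $x_1=8X$, and average over $x_0\in[4X,5X]$. Because $j'(0)=0$, we have $|F_x|\le C|\hat q_x|^3$. Also $K\theta m_x\le E|\hat q_x|^3+K^3\theta^3$. By (2), (C3) and (C1), we obtain probability weights $\omega_x$ on $[4X,8X]$, independent of $y$, with

$$\sum_x\omega_xW_-(x,y)\le C_{K,\gamma}\theta^3+C(\gamma^2+1/K)\,S(X).$$

The symmetry gives the same bound for $W_+$, averaged over $y$ in the mirrored window. For all such pairs $(x,y)$, we have $S(8X)\le\Sigma(x,y)=W_-+W_+$. Choosing $\gamma$ small and $K$ large yields

$$S(8X)\le2^{-10}S(X)+C\theta_X^3 .$$

If $K\theta>1$, this holds because $S\le C$. Now $\theta_X^3\le2^9\theta_{8X}^3$ and $S$ is nonincreasing. Induction from $X=4k$ gives

$$S(X)\le C\theta_X^3 .$$

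**Step 3: the closure error.** Let $X\ge N$, so that $\theta\le2$. By (C1) and (C3), $\langle m_x\rangle_2$ and $\langle\mathcal E_x\rangle_3$ are at most $C\theta^2$. Lemma 4, averaged over $x_0\in[4X,5X]$, gives

$$\langle E\zeta_x^2\rangle_5\le\frac{CR\theta^3}X,\qquad \langle E\Gamma_x\rangle_5\le C\Big[\frac{\theta^2+R\theta^3}X+\Big(\frac{\theta^5}{NX}\Big)^{1/2}\Big].$$

From (2) we have $X\theta\ge N\ge R^2$ and $NX\theta^2\ge(N^3X\theta^3)^{1/2}\ge\max(1,N^3/X)$. Therefore

$$\langle E\zeta_x^2\rangle_5\le\frac{C\theta^4}R,\qquad \langle E\Gamma_x\rangle_5\le\frac{C\theta^2}R,\qquad \frac{\langle E\Gamma_x\rangle_5}N\le C\theta^4\Big[\frac1R+\min\Big(1,\frac X{N^3}\Big)\Big].$$

Inserting these bounds into (5) gives (13). ∎

## References

1. S. Klumpp and R. Lipowsky, J. Stat. Phys. **113**, 233 (2003); cond-mat/0304681.
2. R. Lipowsky, S. Klumpp and T. M. Nieuwenhuizen, Phys. Rev. Lett. **87**, 108101 (2001).
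3. T. M. Liggett, Trans. Amer. Math. Soc. **213**, 237 (1975).
4. J. Krug, Phys. Rev. Lett. **67**, 1882 (1991).
5. B. Derrida, E. Domany and D. Mukamel, J. Stat. Phys. **69**, 667 (1992); G. Schütz and E. Domany, J. Stat. Phys. **72**, 277 (1993).
6. B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993).
7. M. R. Evans, Y. Kafri, K. E. P. Sugden and J. Tailleur, arXiv:1103.4677; A. I. Curatolo, M. R. Evans, Y. Kafri and J. Tailleur, arXiv:1510.04150.
8. G. Jennetten and B. R. Karamched, arXiv:2610.28952.
9. C. Bahadoran, Commun. Math. Phys. **310**, 1 (2012); math/0612094.
10. V. Popkov and G. M. Schütz, Europhys. Lett. **48**, 257 (1999).
11. G. Amir, C. Bahadoran, O. Busani and E. Saada, arXiv:2105.12974 and arXiv:2501.19355.
12. J. Krug and P. Meakin, J. Phys. A **23**, L987 (1990).
13. L. J. Cook and R. K. P. Zia, arXiv:0811.1543.
14. R. Holley, Commun. Math. Phys. **23**, 87 (1971).
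15. C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).
16. A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).
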